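# A complete effective description of the simple quotients of bounded rank of a finitely presented group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix a Lie type, twisted or untwisted. We give an algorithm that takes a finitely presented group and describes in closed form the set of all $q$ for which the simple group of that type over $\mathbb F_q$ is a quotient. It also finds the asymptotic number of epimorphisms. In particular, it settles the types ${}^2A_n$, ${}^2D_n$, ${}^2E_6$ left open by Bridson, Evans, Liebeck and Segal. We also show that one can decide whether two finitely presented groups have the same simple quotients of a given type, counted with multiplicity.

## 1. Introduction

### 1.1 Previous results

Let $\Gamma$ be a finitely presented group. The $L_2$-quotient algorithm of Plesken and Fabiańska [PF], extended by Jambor [J1] to any number of generators, encodes the quotients $\mathrm{PSL}_2(q)$ and $\mathrm{PGL}_2(q)$ of $\Gamma$ by finitely many prime ideals. It decides whether there are infinitely many such quotients, and lists them if there are not. In the infinite case, [J1] finds the exact set of $q$ in examples. Jambor [J2] also treated $L_3$ and $U_3$ for two generators.

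The strongest general result is due to Bridson, Evans, Liebeck and Segal [BELS, Theorem 2]. For a fixed Lie type, they decide whether $\Gamma$ has infinitely many quotients of that type, and list them if it does not. Their theorem has two limitations.

- For ${}^2A_n$, ${}^2D_n$ and ${}^2E_6$, it treats together all groups between the simple group and its inner-diagonal extension. For the simple groups alone, such as $\mathrm{PSU}_n(q)$, they assume that $\Gamma$ is perfect [BELS, Corollary 3]. They show by example that their reduction for untwisted types fails here.
- When there are infinitely many quotients, it does not say which ones occur.

Two results give partial information in the infinite case. Larsen, Lubotzky and Marion [LLM, §4] show that a non-rigid Zariski dense complex representation of type $X$ yields all the untwisted quotients $X(p^{ek})$ with $p>p_0$, for some non-explicit $e$ and $p_0$. Guralnick, Liebeck, Lübeck and Shalev [GLLS] prove a zero-one law for generation by tuples in an irreducible variety.

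Our model is Macbeath's theorem [Ma]: $\mathrm{PSL}_2(q)$ is a quotient of the $(2,3,7)$ triangle group exactly when $q=7$, or $q=p\equiv\pm1 \pmod 7$, or $q=p^3$ with $p\equiv\pm2,\pm3\pmod 7$. We show that a classification of this shape exists, and can be computed, for every $\Gamma$ and every Lie type.

### 1.2 Families and boxes

Fix an irreducible root system $\Phi$. Let $\tilde{\mathbf G}$ and $\mathbf G$ be the simply connected and adjoint Chevalley group schemes over $\mathbb Z$, and let $g$ be their relative dimension. Let $\Omega$ be the weight lattice modulo the root lattice. Let $A$ be the automorphism group of the Dynkin diagram, acting by graph automorphisms.

For a prime $p$, write $\tilde G$ and $G$ for the groups of $\overline{\mathbb F}_p$-points. The surjection $\pi:\tilde G\to G$ has central kernel $Z$, with $|Z|\le|\Omega|$. Let $\varphi$ be the $p$-power Frobenius map.

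Call $(\Phi,p)$ *special* if it is $(B_2,2)$, $(G_2,3)$ or $(F_4,2)$. In that case $A=Z=1$, and there is an exceptional endomorphism $\tau$ with $\tau^2=\varphi$. Put $\theta=\tau$ in the special case and $\theta=\varphi$ otherwise. The group $E=A\times\langle\theta\rangle$ acts on $\tilde G$ and $G$.

An element $F=\gamma\theta^j\in E$ with $j\ge1$ is *standard*. Put $q_F=p^{j/2}$ in the special case and $q_F=p^j$ otherwise. Write $[Z,F]=\{zF(z)^{-1}:z\in Z\}$. The Lang–Steinberg theorem gives a surjective homomorphism
$$\delta_F:G^F\to Z/[Z,F],\qquad \pi(h)\mapsto hF(h)^{-1},$$
with kernel $S_F=\pi(\tilde G^F)$.

A *family* $L$ is one of the following.

- Choose $\gamma\in A$ and a central subgroup $W$ of $\tilde{\mathbf G}$, given as the common kernel of some characters in $\Omega$. For $q=p^k$, put $F=\gamma\varphi^k$ and $L(q)=\delta_F^{-1}(W[Z,F]/[Z,F])$. Here $q_F=q$.
- Choose a special pair $(\Phi,p)$. For $q=p^k$ with $k$ odd, put $F=\tau^k$, $W=1$ and $L(q)=G^F$. These are the Suzuki and Ree groups, and $q_F=\sqrt q$.

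Taking $W=1$ gives the simple groups of Lie type, up to finitely many small exceptions. Other choices give $\mathrm{PGL}_n(q)$, $\mathrm{PGU}_n(q)$ and all other diagonal extensions. Throughout, $q$ ranges over the prime powers for which $L(q)$ is defined.

A set of primes is *Frobenian* if, up to a finite set, it consists of the primes whose Frobenius class in a given Galois number field lies in a given set of conjugacy classes. A *box* is a set
$$\{p^k: p\in\mathcal P,\ k\in J\},$$
where $\mathcal P$ is Frobenian (possibly finite) and $J$ is a single integer or an infinite arithmetic progression. A box is specified by finite data.

### 1.3 New results

**Theorem A.** Fix a family $L$. There is an algorithm that, given a finite presentation of $\Gamma$, partitions the set of all $q$ into finitely many boxes. Each box has one of the following two properties, and the algorithm says which.

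1. $L(q)$ is a quotient of $\Gamma$ for no $q$ in the box.
2. $L(q)$ is a quotient of $\Gamma$ for every $q$ in the box.

In the second case it computes $c\in\mathbb Q_{>0}$ and integers $s,C$ such that, throughout the box,
$$\bigl|\,|\mathrm{Epi}(\Gamma,L(q))|-c\,q_F^{\,s}\bigr|\le C\,q_F^{\,s-1/2}.$$
Such a partition also exists for every finitely generated group.

**Theorem B.** Fix a family $L$. From finite presentations of $\Gamma$ and $\Delta$ one can compute a number $B$ with the following property. If
$$|\mathrm{Epi}(\Gamma,L(q))|=|\mathrm{Epi}(\Delta,L(q))|$$
holds for all $q\le B$, then it holds for all $q$.

To our knowledge, both theorems are new even for $\mathrm{PSL}_2$. We make no claim that the algorithms are practical.

**Corollary C.** For each family, including the simple groups $\mathrm{PSU}_n(q)$, $\mathrm P\Omega^-_{2n}(q)$ and ${}^2E_6(q)$, one can:

- decide whether $\Gamma$ maps onto $L(q)$ for some, for infinitely many, for all but finitely many, or for all $q$;
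- list these $q$ if there are finitely many;
- decide whether every $L(q)$ that is a quotient of $\Gamma$ is also a quotient of $\Delta$.

*Proof.* Finite unions of boxes are effectively closed under Boolean operations, by taking composita of fields and common moduli. Chebotarev's theorem tells us whether a box is finite, and if so its elements can be read off. Apply Theorem A. ∎

**Corollary D.** Let $\mathcal F$ consist of all finite simple groups whose Lie type belongs to a given set of types. The existence of a quotient in $\mathcal F$ is decidable for finitely presented groups if and only if that set of types is finite.

*Proof.* If the set is finite, use Corollary C. Otherwise $\mathcal F$ contains classical groups of unbounded dimension, and the problem is undecidable by [BELS, Theorem 1]. ∎

Let $\Gamma_r$ be the largest quotient of the profinite completion $\hat\Gamma$ that is a Cartesian product of simple groups of Lie type of rank at most $r$. Even the triviality of $\hat\Gamma$ is undecidable [BW]. In contrast:

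**Corollary E.** For each $r$, it is decidable whether $\Gamma_r\cong\Delta_r$ as profinite groups.

*Proof.* We have $\Gamma_r=\prod_S S^{\,n(S)}$, where $n(S)=|\mathrm{Epi}(\Gamma,S)|/|\mathrm{Aut}\,S|$. Two such products are isomorphic exactly when their exponents agree. Apply Theorem B to the finitely many families involved. ∎

### 1.4 Method and conventions

The main step is an exact formula for the number of epimorphisms (Proposition 3). It removes subfield subgroups and separates the diagonal extensions at the same time.

Three ideas come from earlier work. Combining central sign changes with the Galois action is how [PF, J1] separate $\mathrm{PSL}_2$ from $\mathrm{PGL}_2$. Comparing the dimension of a space of representations with $g$ is used in [LLM, BELS]. Theorem B uses a lemma of Faltings [Fa], applied to point counts in the spirit of [Se].

The family $L$ is fixed from now on. All implied constants are independent of $p$ and $q$, and computable from the presentations. We use the standard algorithms for quantifier elimination in algebraically closed fields (uniformly in the characteristic), for decomposition into irreducible components, and for resolution of singularities in characteristic zero [BM].

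## 2. General subgroups

We use the following facts; see [GLS, §2.2 and Lemma 2.5.7].

- **(F1)** Every Steinberg endomorphism of $G$ is conjugate under $G$ to a standard one.
- **(F2)** $|G^F|=q_F^{\,g}(1+O(q_F^{-1}))$ and $|S_F|\gg q_F^{\,g}$.
- **(F3)** If $q_F>3$, then $S_F=[G^F,G^F]$ is simple, and its centralizer in $G\rtimes E$ is $\langle F\rangle$.

We also use the following theorem.

**Theorem** (Larsen–Pink [LP, Theorem 0.5]). There is a constructible family $(H_\xi)$, defined over $\mathbb Z$, of proper closed subgroups of the geometric fibres of $\mathbf G$ with the following property. If a finite subgroup $H\le G$ lies in no $H_\xi$, then $[G^F,G^F]\le H\le G^F$ for some Steinberg endomorphism $F$.

This family is a finite piece of data depending only on $\Phi$, and we build it into the algorithms. (For an explicit version of the theorem, see [BD].)

We enlarge the family as follows. First add all subgroups of order at most $\max\{|G^F|:q_F\le3\}$. Then add all images of its members under $G\rtimes A$. In a special characteristic, also add the images of these under $\tau$. The family remains constructible over $\mathbb Z$. Since $\varphi(H_\xi)=H_{\varphi(\xi)}$, it is now stable under $G\rtimes E$.

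Call a subgroup of $G$ *general* if it lies in no $H_\xi$.

**Lemma 1** (cf. [LP, §3]). There is a computable $C_0$ such that $S_F$ is general whenever $F$ is standard and $q_F>C_0$.

*Proof.* Suppose $S_F\le H_\xi$, and put $H^{(j)}=\bigcap_{i=0}^jF^i(H_\xi)$. Then $S_F\le H^{(j)}$ and $H^{(j+1)}=H^{(j)}\cap F(H^{(j)})$. For some $j<g$ we have $\dim H^{(j+1)}=\dim H^{(j)}$, so the identity component $U$ of $H^{(j)}$ is $F$-stable.

The group $H^{(j)}$ is an intersection of at most $g$ members of the family, so Bézout's theorem bounds $|H^{(j)}:U|$. For large $q_F$, the simple group $S_F$ therefore lies in $U$.

The group $S_F$ contains regular unipotent elements of two opposite Borel subgroups, so it lies in no proper parabolic subgroup. By the Borel–Tits theorem, $U$ is reductive. The order formula for finite reductive groups [St, §11] gives $|U^F|=O(q_F^{\dim U})=O(q_F^{\,g-1})$. With (F2), this bounds $q_F$. ∎

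Let $\Gamma$ have $m$ generators. Let $R\subseteq G^m$ be the set of homomorphisms $\Gamma\to G$ with general image. These images are finite, since $G$ is locally finite. The group $G\rtimes E$ acts on $R$, so $E$ acts on the set $\mathcal X=R/G$ of conjugacy classes.

**Lemma 2.**

(a) The stabilizer in $E$ of each $x\in\mathcal X$ is generated by a unique standard element $F_x$.

(b) For standard $F$, the group $G^F$ acts freely on $R^F$, and $R^F/G^F\to\mathcal X^F$ is a bijection.

(c) For $\rho\in R^F$, we have $F_{[\rho]}=F$ if and only if $S_F\le\rho(\Gamma)$.

*Proof.* By the Larsen–Pink theorem, (F1) and our enlargement of the family, $x$ has a representative $\rho'$ with $S_{F'}\le\rho'(\Gamma)\le G^{F'}$, where $F'$ is standard and $q_{F'}>3$. By (F3), the stabilizer of $\rho'$ in $G\rtimes E$ is $\langle F'\rangle$. This proves (a), with $F_x=F'$, and the "if" part of (c). It also shows that $G$ acts freely on $R$.

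Suppose $F(\rho)=h\cdot\rho$ with $h\in G$. By Lang–Steinberg, $h=F(y)^{-1}y$ for some $y\in G$, and then $y\cdot\rho\in R^F$. If both $\rho$ and $y\cdot\rho$ are $F$-fixed, then $F(y)=y$ by freeness. This proves (b).

Finally, suppose $\rho\in R^F$ and $F_{[\rho]}=F$. Then $F'=F$, so $\rho$ is $G^F$-conjugate to $\rho'$ by (b). Hence $S_F\le\rho(\Gamma)$. ∎

## 3. An exact formula

Fix $q=p^k$, and let $F$ be the element defining $L(q)$. Let $T(q)\subseteq\mathcal X^F$ be the set of classes of those $\rho\in R^F$ with $\rho(\Gamma)S_F=L(q)$. This condition is invariant under $G^F$, because $G^F/S_F$ is abelian.

For $x\in T(q)$ write $F=F_x^{\,j(x)}$, and set
$$u(q)=\#\{x\in T(q):j(x)=1\},\qquad t_e(q)=\#\{x\in T(q):e\mid j(x)\}.$$
Since $j(x)$ divides $2k$, we have
$$u(q)=\sum_{e\mid 2k}\mu(e)\,t_e(q),\tag{1}$$
where $\mu$ is the Möbius function. By Lemma 2,
$$|G^F|\,u(q)=\begin{cases}|\mathrm{Epi}(\Gamma,L(q))|&\text{if $L(q)$ is general,}\\0&\text{otherwise.}\end{cases}\tag{2}$$
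By Lemma 1, the first case holds whenever $q_F>C_0$.

The map $\varphi$ commutes with $F$ and acts on $Z$ by $z\mapsto z^p$, so it preserves $L(q)$. It therefore permutes the classes counted by $u(q)$. Each of them has stabilizer $\langle F\rangle$, and $\varphi^i\notin\langle F\rangle$ for $0<i<k$. Thus
$$u(p^k)\ne0\ \Longrightarrow\ u(p^k)\ge k.\tag{3}$$

Let $V\subseteq\tilde G^m$ be the preimage of $R$. A tuple $v$ lies in $V$ exactly when $\pi(v)$ satisfies the relations of $\Gamma$ and no $H_\xi$ contains all the $\pi(v_i)$. By quantifier elimination, $V$ is given by a computable Boolean combination of polynomial equations over $\mathbb Z$, independent of $p$.

Let $Z^m$ act on $V$ by coordinatewise multiplication. We obtain an action on $V$ of
$$\tilde E=Z^m\rtimes E=\mathcal A\rtimes\langle\theta\rangle,\qquad\text{where }\mathcal A=Z^m\rtimes A\text{ is finite}.$$
For $\sigma\in\tilde E$, let $\bar\sigma$ be its image in $E$. If $\bar\sigma$ is standard, put $q_\sigma=q_{\bar\sigma}$. Define
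$$\Sigma_q=\bigl\{zF:\ z\in Z^m,\ \langle z_1,\dots,z_m\rangle[Z,F]=W[Z,F]\bigr\}\subseteq\tilde E.$$

**Proposition 3.** For all $e\ge1$,
$$t_e(q)=\frac1{|Z|^m}\sum_{\substack{\sigma\in\tilde E\\ \sigma^e\in\Sigma_q}}\frac{|V^\sigma|}{|G^{\bar\sigma}|}.$$
The sum has at most $|\mathcal A|$ terms, and $q_\sigma=q_F^{1/e}$ in each.

*Proof.* Fix $F_0\in E$ with $F_0^e=F$; it is standard. Each $\rho\in R^{F_0}$ has $|Z|^m$ lifts $v\in V$. Each lift is fixed by exactly one $\sigma$ with $\bar\sigma=F_0$. Conversely, a point of $V$ fixed by such a $\sigma$ lies over $R^{F_0}$.

For such $v$ and $\sigma$, write $\sigma^e=zF$. This element fixes $v$, so $z_i=v_iF(v_i)^{-1}$, which represents $\delta_F(\pi(v_i))$. Hence $\sigma^e\in\Sigma_q$ if and only if $\rho(\Gamma)S_F=L(q)$.

By Lemma 2(b), the terms with $\bar\sigma=F_0$ therefore contribute
$$\frac{\#\{\rho\in R^{F_0}:\rho(\Gamma)S_F=L(q)\}}{|G^{F_0}|}=|T(q)\cap\mathcal X^{F_0}|.$$
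A class $x\in T(q)$ has infinite cyclic stabilizer $\langle F_x\rangle$. So it is fixed by exactly one $e$-th root of $F$ if $e\mid j(x)$, and by none otherwise. Summing over $F_0$ gives the formula.

The last assertion holds because $\sigma^e\in\Sigma_q$ determines the exponent of $\theta$ in $\sigma$. ∎

## 4. Counting fixed points

Below, $H^i_c$ denotes compactly supported geometric $\ell$-adic cohomology, with $\ell\ne p$.

**Lemma 4.** One can compute integers $N$ and $b$, with $6|\Omega|$ dividing $N$, and for every $p$ a partition of $V$ into locally closed $\tilde E$-stable *strata*, such that the following hold.

(i) In each stratum, the irreducible components are pairwise disjoint and have the same dimension.

(ii) The sum of $\dim H^i_c(X)$ over all $i$ and all strata $X$ is at most $b$.

(iii) For $p\nmid N$, the strata are the geometric fibres of a fixed finite list of $\mathcal A$-stable schemes over $\mathbb Z[1/N]$. Each of these is the complement of a relative strict normal crossings divisor in a smooth projective $\mathbb Z[1/N]$-scheme.

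In (iii), $\mathcal A$ acts after adjoining the $|\Omega|$-th roots of unity.

*Proof.* Let $Y$ be a nonempty constructible set over an algebraically closed field. Remove the following from its closure $\overline Y$:

- the closure of $\overline Y\setminus Y$;
- the irreducible components of non-maximal dimension;
- the pairwise intersections of components;
- in characteristic zero, the singular locus.

What remains is a locally closed set $X\subseteq Y$ satisfying (i), and $\dim(Y\setminus X)<\dim Y$. Repeating with $Y\setminus X$ gives a computable stratification of $Y$.

In characteristic $p$ this construction is purely topological. The group $\tilde E$ acts on $\tilde G^m$ by homeomorphisms preserving $V$, so it preserves the resulting strata of $V$. Over $\overline{\mathbb Q}$, where $V$ is defined by the same formula, the strata are smooth, $\mathcal A$-stable and defined over $\mathbb Q$.

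By resolution of singularities, compute for each stratum over $\mathbb Q$ a smooth projective compactification with strict normal crossings boundary. The partition property, the stability, the open immersions, smoothness and transversality are certified by finitely many polynomial identities. Clearing denominators gives a multiple $N$ of $6|\Omega|$ for which (iii) holds. For the finitely many $p\mid N$, run the construction over $\overline{\mathbb F}_p$.

Katz [Ka, Theorem 1] explicitly bounds $\sum_i\dim H^i_c$ for a closed subset of $\mathbb A^n$, in terms of $n$ and the number and degrees of its equations. Each stratum is a difference of two such sets with known equations. The long exact sequence then gives $b$. ∎

Call the irreducible components of the strata *pieces*.

**Good primes.** Let $\Pi$ be the Galois group of the maximal extension of $\mathbb Q$ unramified at all primes not dividing $N$. By (iii), the groups $H^i_c(X,\mathbb Q_2)$ of the fibres of a stratum form lisse sheaves on $\operatorname{Spec}\mathbb Z[1/N]$. This follows from smooth proper base change, applied to the compactification and to the intersections of its boundary divisors.

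For $p\nmid N$, a prime $\mathfrak P$ above $p$ thus identifies $\mathcal A$, the pieces and the cohomology in characteristic $p$ with their counterparts over $\overline{\mathbb Q}$. These identifications respect the action of $\mathcal A$. The map $\varphi$ acts on $\mathcal A$ and on the pieces as the arithmetic Frobenius $\mathrm{Fr}_{\mathfrak P}\in\Pi$. On cohomology, $\varphi^*$ acts as $\mathrm{Fr}_{\mathfrak P}^{-1}$.

The action of $\Pi$ on $\mathcal A$ and on the pieces factors through $\mathrm{Gal}(K/\mathbb Q)$ for a Galois number field $K$ unramified outside $N$. Both $K$ and this action are computable.

**Lemma 5.** Let $\sigma\in\tilde E$, with $\bar\sigma$ standard and $\sigma\ne\tau$. For each stratum $X$,
$$|X^\sigma|=\sum_i(-1)^i\operatorname{Tr}(\sigma^*\mid H^i_c(X)).$$

*Proof.* Suppose $\sigma=a\varphi^j$ with $a\in\mathcal A$. Since $\mathcal A$ is finite, $\sigma^n=\varphi^{jn}$ for some $n\ge1$. So $\sigma$ is the Frobenius map of a twisted $\mathbb F_{p^j}$-form of $X$, and the claim is Grothendieck's trace formula.

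Otherwise we are in a special case, and $\sigma=\tau\varphi^j$ with $j\ge1$ (compare [DL, §11]). Regard $X$ as a subset of some $\mathbb P^n$, and embed it in $\mathbb P^n\times\mathbb P^n$ by $v\mapsto(v,\tau v)$. Then $\tau$ extends to the finite bijective morphism $(v,v')\mapsto(v',\varphi v)$. This morphism preserves the closure $\overline X$ and the boundary $\overline X\setminus X$, and everything is defined over $\mathbb F_p$.

For an endomorphism $f$ of a proper $\mathbb F_p$-scheme, the trace formula holds for $f\varphi^j$ for every $j\ge1$. This is [Va, Theorem 1.2.2(c)] for the correspondence $(f,\mathrm{id})$. Apply it to $\overline X$ and to $\overline X\setminus X$, and subtract. ∎

Let $c_s(\sigma)$ be the number of $\sigma$-stable pieces of dimension $s$.

**Lemma 6.** If $\bar\sigma$ is standard and no piece of dimension greater than $s$ is $\sigma$-stable, then
$$|V^\sigma|=c_s(\sigma)\,q_\sigma^{\,s}+O(q_\sigma^{\,s-1/2}).$$

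*Proof.* The single case $\sigma=\tau$ is absorbed in the constant. Strata of dimension greater than $s$ have no fixed points, because their pieces are disjoint. Apply Lemma 5 to the other strata.

Some power $\sigma^n$ is the $q_\sigma^n$-power Frobenius. By Deligne's theorem [De, 3.3.4], the eigenvalues of $\sigma^*$ on $H^i_c$ therefore have complex absolute value at most $q_\sigma^{i/2}$. So the degrees $i<2s$ contribute at most $b\,q_\sigma^{s-1/2}$.

In degree $2s$ there is one line for each piece of dimension $s$, and $\sigma$ permutes these lines. On the line of a stable piece, $\sigma^*$ is multiplication by the degree of $\sigma$ on that piece. This degree is positive and its $n$-th power is $q_\sigma^{ns}$, so it equals $q_\sigma^s$. ∎

## 5. Proof of Theorem A

Let $s=s(q)$ be the least integer $s\ge g$ such that no piece of dimension greater than $s$ is stable under an element of $\Sigma_q$. Put
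$$c^{(e)}(q)=|Z|^{-m}\sum_{\sigma^e\in\Sigma_q}c_s(\sigma).$$
These numbers are $O(1)$.

For $p\nmid N$, the pair $(s(q),c^{(1)}(q))$ depends only on the Frobenius class of $p$ in $K$ and on $k$ modulo $[K:\mathbb Q]$. For each $p\mid N$ it is periodic in $k$, because $\theta$ acts on $\mathcal A$ and on the pieces by computable permutations of finite sets. So we can compute a finite partition into boxes on which $s$ and $c=c^{(1)}$ are constant. Fix one such box.

A piece that is stable under $\sigma$ is also stable under $\sigma^e$. Therefore Lemma 6 applies, *with the same $s$*, to every term of Proposition 3, for every $e$. With (F2) this gives
$$t_e(q)=c^{(e)}(q)\,q_F^{(s-g)/e}+O\bigl(q_F^{(s-g-1/2)/e}\bigr),\tag{4}$$
uniformly in $e$.

**Case $s>g$.** Here $c>0$, by the minimality of $s$. In (1), the term $e=2$ is $O(q_F^{(s-g)/2})$. There are $O(\log q)$ terms with $e\ge3$, and each is $O(q_F^{(s-g)/3})$. Since $s-g\ge1$, we get
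$$u(q)=c\,q_F^{\,s-g}+O(q_F^{\,s-g-1/2}).$$
By (2) and (F2), property 2 and the stated estimate hold for all $q$ in the box beyond a computable bound.

**Case $s=g$.** By (4), $u(q)\le t_1(q)\le C_1$ for a computable $C_1$. By (3), $u(p^k)=0$ whenever $k>C_1$.

Now fix $k\le C_1$, and let $p\nmid N$. By (1) and (4),
$$u(p^k)=\sum_{e\mid 2k}\mu(e)\,c^{(e)}(p^k)+O(p^{-1/4}).$$
Both $u(p^k)$ and the main term lie in $|Z|^{-m}\mathbb Z$. Hence they are equal once $p$ exceeds a computable bound. For fixed $k$, the main term depends only on the Frobenius class of $p$ in $K$.

So, outside a computable finite set, the box splits into finitely many boxes on which $u$ is a known constant. By (2) and (F2), property 1 holds where this constant is zero. Elsewhere property 2 holds, with exponent $g$ and leading coefficient $u$.

**The remaining values.** In both cases a computable finite set of $q$ is left over, in which we include all $q$ with $q_F\le C_0$. For each of these, compute $|\mathrm{Epi}(\Gamma,L(q))|$ by enumeration and make $\{q\}$ a box. Removing finitely many elements from a box leaves a finite disjoint union of boxes, so this completes the algorithm.

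Finally, let $\Gamma$ be only finitely generated. The coordinate ring of $\mathbf G^m$ is Noetherian, so finitely many relators define the scheme $\mathrm{Hom}(\Gamma,\mathbf G)$. They present a group with the same epimorphisms onto every $L(q)$ as $\Gamma$. ∎

## 6. Proof of Theorem B

### 6.1 A sum of bounded length

The number of terms in (1) grows with $k$, so we first replace $u$ by an equivalent function. Let $M$ be the product of the primes up to $\max(3,|\Omega|)$, and put
$$w(q)=\sum_{e\mid M}\mu(e)\,t_e(q).\tag{5}$$

**Lemma 7.** $\displaystyle w(p^k)=\sum_{j\mid k,\ \gcd(j,M)=1}u(p^{k/j}).$

*Proof.* The left side counts the $x\in T(q)$ with $j(x)$ prime to $M$. Let $j$ be prime to $M$. Since $j$ is odd and prime to $|A|$, the element $F$ has a $j$-th root $F_0\in E$ exactly when $j\mid k$, and the root is then unique. It is the element defining $L(p^{k/j})$, except that in type ${}^3D_4$ the triality $\gamma$ may be replaced by $\gamma^{-1}$.

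The permutation of $Z$ induced by $F_0$ has order dividing $|Z|!$, which is prime to $j$. So $F_0$ and $F$ generate the same group of automorphisms of $Z$, and $[Z,F_0]=[Z,F]$.

If $hF_0(h)^{-1}=z\in Z$, then
$$hF(h)^{-1}=z\,F_0(z)\cdots F_0^{j-1}(z)\equiv z^j\pmod{[Z,F]}.$$
Since $j$ is prime to $|Z|$, it follows that $\delta_F(\rho(\Gamma))=\delta_{F_0}(\rho(\Gamma))$ for all $\rho\in R^{F_0}$. Hence exactly $u(p^{k/j})$ classes $x\in T(q)$ have $j(x)=j$.

The exception in type ${}^3D_4$ does not affect this count. There $[Z,F]=Z$, so $u$ counts all classes with a given $F_x$. An involution in $A$ interchanges the classes with $F_x=\gamma\varphi^i$ and those with $F_x=\gamma^{-1}\varphi^i$. ∎

We now attach subscripts $\Gamma$ and $\Delta$ to $u$ and $w$, and choose $N$ and $K$ to serve for both groups. We shall compute a finite set of *test values* of $q$ such that, if $w_\Gamma=w_\Delta$ at the test values, then $w_\Gamma=w_\Delta$ everywhere.

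### 6.2 Primes not dividing $N$

Say that a function $f:\Pi\to\mathbb Q_2$ has *size at most $D$* if $f=\lambda\circ\eta$, where $\eta$ is a continuous representation of $\Pi$ over $\mathbb Q_2$ of dimension at most $D$ and $\lambda$ is a linear form on matrices. Direct sums, tensor products and the regular representation give the following rules.

- Size is subadditive and submultiplicative.
- If $f$ has size at most $D$, then $y\mapsto f(y^n)$ has size at most $D^n$.
- A function factoring through $\mathrm{Gal}(K/\mathbb Q)$ has size at most $[K:\mathbb Q]$.

**Lemma 8** (Faltings [Fa, proof of Satz 5]). From $N$ and $D$ one can compute $B_1$ with the following property. If a function of size at most $D$ vanishes at all $\mathrm{Fr}_{\mathfrak P}$ with $p\le B_1$ and $p\nmid N$, then it vanishes on $\Pi$.

*Proof.* The $\mathbb Z_2$-span $\Lambda$ of $\eta(\Pi)$ is a ring. By compactness it is a free $\mathbb Z_2$-module of rank at most $D^2$. The homomorphism $\Pi\to(\Lambda/2\Lambda)^\times$ cuts out a Galois number field of degree at most $2^{D^2}$, unramified outside $N$.

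Such fields have explicitly bounded discriminant, so they can be listed by Hermite's theorem. By Chebotarev's theorem we can find $B_1$ such that, in each of their Galois groups, every element is a Frobenius element above some $p\le B_1$ with $p\nmid N$. The corresponding matrices $\eta(\mathrm{Fr}_{\mathfrak P})$ span $\Lambda/2\Lambda$. By Nakayama's lemma they span $\Lambda$, so $\lambda$ vanishes on $\Lambda$. ∎

Fix a divisor $n$ of $M$. Let $q=p^k$ with $p\nmid N$ and $\gcd(k,M)=n$, and put $y=\mathrm{Fr}_{\mathfrak P}^{\,k/n}$. Substitute Proposition 3 into (5). The terms that occur have $e\mid n$ and $\sigma=a\varphi^{k/e}$ with $a\in\mathcal A$. We express their three ingredients as functions of $y$, each defined on all of $\Pi$.

1. The maps $\varphi^{k/e}$ and $\varphi^k$ act on $\mathcal A$ as $y^{n/e}$ and $y^n$. So the condition $\sigma^e\in\Sigma_q$ depends only on $e$, $a$ and the action of $y$ on $\mathcal A$. Its indicator $\varepsilon_{e,a}(y)$ factors through $\mathrm{Gal}(K/\mathbb Q)$.

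2. By Lemma 5 and the discussion of good primes, $|V^\sigma|=\chi_a(y^{n/e})$, where
$$\chi_a(y)=\sum_{X,i}(-1)^i\operatorname{Tr}\bigl(y^{-1}a^*\mid H^i_c(X_{\overline{\mathbb Q}},\mathbb Q_2)\bigr).$$
The dual representation shows that $\chi_a$ has size at most $b$.

3. We have $|G^{\bar\sigma}|=P_{\bar a}(\kappa(y)^{n/e})$. Here $\kappa$ is the $2$-adic cyclotomic character, and $P_\alpha$ is the order polynomial of the form of $\mathbf G$ twisted by $\alpha\in A$.

Put $Q_n(y)=\prod_{e\mid n}\prod_{\alpha\in A}P_\alpha(\kappa(y)^{n/e})$, and define
$$f_{\Gamma,n}(y)=|\Omega|^{-m}\sum_{e\mid n}\sum_{a\in\mathcal A}\mu(e)\,\varepsilon_{e,a}(y)\,\chi_a(y^{n/e})\,\frac{Q_n(y)}{P_{\bar a}(\kappa(y)^{n/e})}.$$
The last fraction is a polynomial in $\kappa(y)$. So $f_{\Gamma,n}$ is a function on $\Pi$ of computably bounded size, and it does not depend on $q$. For $q$ and $y$ as above,
$$f_{\Gamma,n}(y)=Q_n(y)\,w_\Gamma(q),\qquad Q_n(y)\ne0.\tag{6}$$

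Apply Lemma 8 to $f_{\Gamma,n}-f_{\Delta,n}$, and take as test values the $p^n$ with $p\le B_1$ and $p\nmid N$. If $w_\Gamma=w_\Delta$ at these values, then (6) with $k=n$ and Lemma 8 give $f_{\Gamma,n}=f_{\Delta,n}$ on $\Pi$. By (6) again, $w_\Gamma(p^k)=w_\Delta(p^k)$ whenever $p\nmid N$ and $\gcd(k,M)=n$. Do this for each $n\mid M$.

For a Suzuki or Ree family this subsection is not needed, since the only characteristic divides $N$.

### 6.3 Primes dividing $N$

Fix $p\mid N$, and let $o$ be the order of $\theta$ on $Z$. Take all $p^k$ with $k<2Mo$ as test values. Split the other exponents into progressions $k=k_0+2Mo\,i$ with $i\ge1$, where $0\le k_0<2Mo$. Fix one progression, and write $F=\gamma\theta^{k'}$, so that $k'=k$ or $k'=2k$ throughout it.

Let $e\mid M$. Whether $e$ divides $k'$ is independent of $i$. If it does, then $k'/e\ge2$, and $k'/e$ is constant modulo $2o$. Hence the set of pairs $(e,a)$ for which $\sigma=a\theta^{k'/e}$ satisfies $\sigma^e\in\Sigma_q$ is independent of $i$.

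For each such pair, Lemma 5 and the Cayley–Hamilton theorem show that $|V^\sigma|$ satisfies a linear recurrence in $i$ of order at most $b$. Also $|G^{\bar\sigma}|$ is a fixed polynomial of degree $g$ in $q_\sigma$, which is a geometric progression in $i$. So $|G^{\bar\sigma}|$ satisfies a linear recurrence of order at most $g+1$.

The order of a linear recurrence sequence is subadditive and submultiplicative. Multiply $w_\Gamma-w_\Delta$ by the product of the nonzero denominators $|G^{\bar\sigma}|$. The result satisfies a linear recurrence in $i$ of order at most a computable $D$. If it vanishes for $1\le i\le D$, it vanishes for all $i\ge1$. Take the corresponding $q$ as test values, and do this for every progression and every $p\mid N$.

### 6.4 Conclusion

Let $B$ exceed all the test values and all $q$ with $q_F\le C_0$. Suppose the numbers of epimorphisms agree for $q\le B$.

Whether $L(q)$ is general does not depend on $\Gamma$ or $\Delta$. So (2) gives $u_\Gamma(q)=u_\Delta(q)$ for $q\le B$. By Lemma 7, $w_\Gamma=w_\Delta$ at all test values, and hence everywhere. Lemma 7 and induction on $k$ now give $u_\Gamma=u_\Delta$ everywhere. By (2) and Lemma 1, the numbers of epimorphisms also agree for all $q>B$. ∎
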